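\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Ve}{\mathrm{Vec}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\coeval}{\mathrm{coeval}}

\begin{document}

\title{ON THE CLASSIFICATION OF BRAIDED NEAR-GROUP CATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

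\maketitle

\begin{abstract}
We give a short proof of Thornton's theorem that exactly seven braided near-group categories are neither symmetric nor Tambara-Yamagami. All the possible fusion rules are read off from one equation, $Nd=-\theta-\theta^{-1}$, in which $N$ is a positive integer, $d$ is a non-zero algebraic integer and $\theta$ is a root of unity.
\end{abstract}

\section{Introduction and statements of results}

This paper concerns braidings on the near-group categories of J.~Siehler. We work over $\BC$. We write $\cO(\B)$ for the set of isomorphism classes of simple objects of a fusion category $\B$, and $c$ for a braiding.

\begin{definition}\cite{Si1}
A fusion category is \emph{near-group} if it has exactly one non-invertible simple object $X$ up to isomorphism. If $G$ is its group of invertible objects, then $g\otimes X\simeq X\simeq X^\ast$ for $g\in G$, and so
$$X\otimes X\simeq\bigoplus_{g\in G}g\oplus kX$$
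for some $k\geq0$. The pair $(G,k)$ is its \emph{fusion rule}.
\end{definition}

\begin{example}
(i) The rule $(G,0)$ gives the Tambara-Yamagami categories, whose braidings were found in \cite{Si1}.\\
(ii) The rule $(1,1)$ gives the Yang-Lee categories.\\
(iii) $\Rep(S_3)$ and $\Rep(A_4)$ have the rules $(\BZ/2\BZ,1)$ and $(\BZ/3\BZ,2)$. Both admit non-symmetric braidings, which we write down in section 4.2.
\end{example}

We prove the following theorem of J.~Thornton, which is the main result of \cite{T1} (Theorem 1.5 there; see also \cite[Theorem III.4.6]{T2}).

\begin{theorem}\label{main}
The fusion rule of a non-symmetric braided near-group category with $k\neq0$ is $(1,1)$, $(\BZ/2\BZ,1)$ or $(\BZ/3\BZ,2)$. Up to braided tensor equivalence, these rules are realized by exactly four, two and one non-symmetric categories, respectively.
\end{theorem}

We use the Joyal-Street description of pointed braided fusion categories \cite[Theorem 8.4.12]{EGNO}. Such a category is determined up to equivalence by its abelian group $A$ of simple objects and the quadratic form $q(a)=c_{a,a}\in\BC^\times$, and is denoted $\C(A,q)$. A braided autoequivalence of $\C(A,q)$ is determined up to tensor isomorphism by its effect on $A$.

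The heart of the proof is the next proposition, which is proved in section 2.

\begin{proposition}\label{key}
Let $\D$ be a non-symmetric braided fusion category with $\cO(\D)=\{\one,Y_1,\ldots,Y_s\}$. Suppose that braided autoequivalences permute the $Y_i$ transitively, and that some $Y_i\otimes Y_j$ contains some $Y_l$. Then one of the following holds:\\
(i) $s=1$ and $Y_1\otimes Y_1\simeq\one\oplus Y_1$;\\
(ii) $\D\simeq\C(\BZ/3\BZ,q)$, where $q$ equals one primitive cube root of unity on both non-zero elements;\\
(iii) $\D\simeq\C((\BZ/2\BZ)^2,q)$, where $q=-1$ on all non-zero elements.
\end{proposition}

In section 3 we reduce Theorem \ref{main} to this proposition, and in section 4 we count the categories.

\subsection{Earlier work}
The reduction by de-equivariantization, and the description of the resulting categories as equivariantizations, are due to Thornton. His proof then divides into two cases. For $s=1$ it quotes V.~Ostrik's theorem \cite{O} that there is no fusion category with rule $(1,k)$, $k\geq2$. For $s>1$ it uses a divisibility theorem for dimensions, Siehler's bound $|G|\leq k+1$ from \cite{Si2}, non-degeneracy of $\D$, and a Gauss sum. Here the single equation \eqref{eq} treats all $s$ at once, and a short cocycle argument replaces Siehler's bound. We use none of the results just listed, nor Deligne's theorem on symmetric categories, nor Frobenius-Perron dimensions. The other theorem of \cite{T1}, that near-group categories are spherical, is neither used nor reproved.

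For a modular category of rank two, \eqref{eq} is the equation with which Ostrik concludes his proof in \cite{O}, and the idea of combining it with Vafa's theorem and a Galois automorphism is his. A.~Schopieray uses a related Gauss sum computation for modular categories with two twists \cite[Section 5.1]{Sc2}. He also recovers the case of Theorem \ref{main} with irrational dimension, as part of a more general result, from a lower bound on global dimensions \cite{Sc1}. Our contribution is to obtain \eqref{eq} for every $s$, with no spherical structure assumed, and to deduce the whole list from it. Lemma \ref{boson} is known \cite{T1}; its twist argument goes back to \cite[Lemma 5.4]{Mu1} and also appears in \cite{Sc1}.

\section{Braided categories with one non-trivial orbit}

This section contains the proof of Proposition \ref{key}.

\subsection{Dimensions and twists}
For a simple object $V$ of a braided fusion category, define the scalars
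$$t_+(V)=\eval_V\circ (c_{V^\ast,V})^{-1}\circ\coeval_V,\qquad t_-(V)=\eval_V\circ c_{V,V^\ast}\circ\coeval_V.$$
They are preserved by braided tensor functors.

In a ribbon fusion category, let $d_V$ be the dimension of $V$ and $\theta_V$ its twist, with the convention $\theta_{V\otimes W}=c_{W,V}c_{V,W}(\theta_V\otimes\theta_W)$. We need the following standard facts \cite[Sections 8.10 and 8.18]{EGNO}. For simple $V$, the number $d_V=d_{V^\ast}$ is a non-zero algebraic integer, $\theta_V$ is a root of unity (Vafa's theorem), and
\begin{equation}\label{t}
t_+(V)=\Tr(c_{V,V})=d_V\theta_V,\qquad t_-(V)=d_V\theta_V^{-1}.
\end{equation}
If $V$ is invertible, then $d_V=\pm1$, so $t_+(V)$ is the scalar $c_{V,V}$.

Any braided fusion category $\B$ is covered by a ribbon one, its sphericalization $\tilde\B$ (\cite[Remark 3.1]{ENO}, \cite[Section 2.4]{DGNO}), to which the braiding lifts by naturality. Precisely, $\tilde\B$ is a ribbon fusion category with a faithful braided tensor functor $\tilde\B\to\B$ taking simple objects to simple objects. Each $V\in\cO(\B)$ has exactly two simple preimages, its \emph{lifts}, and they have opposite dimensions. Either lift computes $t_\pm(V)$ by \eqref{t}, so the two twists are opposite as well.

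\subsection{An identity for non-transparent objects}
An object $Y$ is \emph{transparent} if $c_{W,Y}c_{Y,W}$ is the identity for all $W$. Let $N_{YW}^Z$ be the multiplicity of $Z$ in $Y\otimes W$.

\begin{lemma}\label{identity}
If $Y$ is a simple, non-transparent object of a braided fusion category $\B$, then
$$\sum_{W,Z\in\cO(\B)}N_{YW}^Z\,t_-(W)\,t_+(Z)=0.$$
\end{lemma}

\begin{proof}
Suppose first that $\B$ is ribbon. A non-transparent simple object $Y$ then satisfies $\sum_Wd_W\Tr(c_{W,Y}c_{Y,W})=0$ by \cite[Lemma 2.13]{Mu2}. The double braiding acts on a summand $Z$ of $Y\otimes W$ by $\theta_Z\theta_Y^{-1}\theta_W^{-1}$, so
$$0=\theta_Y\sum_Wd_W\Tr(c_{W,Y}c_{Y,W})=\sum_{W,Z}N_{YW}^Z\,(d_W\theta_W^{-1})(d_Z\theta_Z).$$
In general, apply this to a lift of $Y$, which is again non-transparent. As $t_\pm$ do not depend on lifts and each $W$ has two of them, the sum for $\tilde\B$ is twice the sum for $\B$.
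\end{proof}

\subsection{Proof of Proposition \ref{key}}
Since $\D$ is not symmetric, we may assume that $Y=Y_1$ is not transparent. Let $d$ and $\theta$ be the dimension and twist of a lift of $Y$. By transitivity, $t_\pm(Y_i)=d\theta^{\pm1}$ for all $i$. The object
$$M=Y\otimes(Y_1\oplus\cdots\oplus Y_s)$$
is the sum of $\one$ and of some number $N$ of non-trivial simple objects. By hypothesis and transitivity, $N\geq1$.

Apply Lemma \ref{identity} to $Y$. The term with $W=\one$ is $d\theta$, the term with $Z=\one$ is $d\theta^{-1}$, and the remaining terms add up to $Nd^2$. Therefore
\begin{equation}\label{eq}
Nd=-\theta-\theta^{-1}.
\end{equation}
Being a non-zero algebraic integer, $d$ has a Galois conjugate of absolute value at least $1$. Every conjugate of $\theta$ has absolute value $1$. Hence $N\leq2$, and $N=2$ forces $\theta=\pm1$.

Now $M$ has $N+1$ simple summands and is the sum of the $s$ non-zero objects $Y\otimes Y_j$. So $s\leq N+1$.

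Suppose $s=N+1$. Then every $Y\otimes Y_j$ is simple, so $Y\otimes Y^\ast\simeq\one$. Thus $Y$, and with it every $Y_i$, is invertible, and $\D\simeq\C(A,q)$ with $|A|=N+2$. Choose the lift with $d=1$. Then $q(Y_i)=\theta$, and \eqref{eq} reads $\theta+\theta^{-1}=-N$. If $N=1$ we get (ii). If $N=2$, then $\theta=-1$, and $A$ is not cyclic because its automorphisms are transitive on the non-zero elements. This is (iii).

Suppose $s\leq N$. If $N=1$ we get (i), so it remains to exclude $N=2$. In that case $d=-\theta=\pm1$, so $t_\pm(Y_i)=-1$ for all $i$. Hence $Y_i$ has a lift $Y_i^+$ of dimension $1$ and twist $-1$, and a lift $Y_i^-$ of dimension $-1$ and twist $1$. The object $Y^+\otimes\bigoplus_jY_j^+$ has dimension $s$, and it has three simple summands, each of dimension $\pm1$. So $s$ is odd, that is, $s=1$. Since duality preserves dimensions, $Y^+$ is self-dual, and comparing dimensions gives
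$$Y^+\otimes Y^+\simeq\one\oplus Y^+\oplus Y^-.$$
The square of $c_{Y^+,Y^+}$ acts on these summands by $1,-1,1$, so $c_{Y^+,Y^+}$ acts by $\pm1$, $\pm\sqrt{-1}$, $\pm1$. Its trace is therefore not real. But by \eqref{t} this trace is $t_+(Y)=-1$, a contradiction. \hfill$\square$

\section{De-equivariantization of a braided near-group category}

Throughout this section, $\C$ is a non-symmetric braided near-group category with fusion rule $(G,k)$, $k\neq0$. We express $\C$ in terms of a category from Proposition \ref{key}.

\subsection{The invertible objects}

\begin{lemma}\label{boson}
Every $g\in G$ is transparent and satisfies $c_{g,g}=1$.
\end{lemma}

\begin{proof}
For simple $V$ the object $g\otimes V$ is simple, so $c_{V,g}c_{g,V}$ is a non-zero scalar $\chi(V)$. By the hexagon axiom, $\chi(V)=\chi(X)^2$ for every simple summand $V$ of $X\otimes X$. Since $k\neq0$, all simple objects are such summands. Taking $V=X$ gives $\chi(X)=1$, and then $\chi=1$. So $g$ is transparent.

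Dimensions and twists of lifts are now both multiplicative on $g\otimes X$. Hence $t_+(X)=t_+(g\otimes X)=t_+(g)t_+(X)$, and so $c_{g,g}=t_+(g)=1$.
\end{proof}

Thus the invertible objects span a transparent subcategory $\C(G,1)\simeq\Rep(H)$, where $H=\Hom(G,\BC^\times)$ is abelian.

\subsection{Equivariantization}
An action of a finite group $H$ on a braided fusion category $\D$ consists of braided autoequivalences $T_h$ and coherent tensor isomorphisms $\gamma_{h,h'}:T_hT_{h'}\to T_{hh'}$. Its equivariant objects form a braided fusion category $\D^H$. Let $Y\in\cO(\D)$ have stabilizer $K$, and choose isomorphisms $u_a:T_a(Y)\to Y$ for $a\in K$. Then
$$u_{ab}\circ\gamma_{a,b}=\alpha_Y(a,b)\,u_a\circ T_a(u_b)$$
for a $2$-cocycle $\alpha_Y$, whose class in $H^2(K,\BC^\times)$ does not depend on the choices. We quote two general results.

\begin{proposition}\label{equiv}
(a) \cite[Theorem 4.18]{DGNO} A braided fusion category containing $\Rep(H)$ as a transparent fusion subcategory is braided equivalent to $\D^H$, for some action of $H$ on a braided fusion category $\D$, with $\Rep(H)$ corresponding to $\Ve^H$.\\
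(b) \cite[Section 2]{BN} Each simple object of $\D^H$ lies over one $H$-orbit in $\cO(\D)$, meaning that its underlying object is a multiple of the sum of that orbit. Those over the orbit of $Y$ correspond bijectively to the irreducible $\alpha_Y$-projective representations of $K$.
\end{proposition}

By (a) we may write $\C=\D^H$, with $\cO(\D)=\{\one,Y_1,\ldots,Y_s\}$. The simple objects of $\C$ lying over $\one$ are those of $\Rep(H)$, and the only other one is $X$. By (b), the $Y_i$ form a single orbit. The category $\D$ is not symmetric, since $\C$ is not. Some $Y_i\otimes Y_j$ contains some $Y_l$, since $X\otimes X$ contains $X$. So $\D$ is one of the categories in Proposition \ref{key}.

\begin{lemma}\label{free}
$H$ permutes $Y_1,\ldots,Y_s$ simply transitively.
\end{lemma}

\begin{proof}
As $H$ is abelian, all the $Y_i$ have the same stabilizer $K$. They also have the same class $\alpha\in H^2(K,\BC^\times)$. Indeed, composing $T_h(u_a)$ with $T_aT_h\simeq T_{ah}=T_{ha}\simeq T_hT_a$ gives isomorphisms $T_a(T_hY)\to T_hY$ with the same cocycle as the $u_a$.

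In each case of Proposition \ref{key}, some $Y_l$ occurs exactly once in some $Y_i\otimes Y_j$. The tensor products of the isomorphisms $u_a$ for $Y_i$ and for $Y_j$ have cocycle $\alpha_{Y_i}\alpha_{Y_j}$, and they restrict to the isotypic component $Y_l$. Thus $\alpha=\alpha^2$, and $\alpha$ is trivial. By Proposition \ref{equiv}(b), exactly $|K|$ simple objects of $\C$ lie over the orbit of the $Y_i$. But $X$ is the only one, so $K=1$.
\end{proof}

\section{Counting the categories}

We now list the seven categories and complete the proof of Theorem \ref{main}.

\subsection{The Yang-Lee rule}
The following count is classical \cite{MS}; we recall the calculation.

\begin{lemma}\label{yl}
There are exactly four braided fusion categories with rule $(1,1)$, and none is symmetric.
\end{lemma}

\begin{proof}
The pentagon equation for this rule is solved in \cite{MS} (see \cite[Section 2.5]{O}). In suitable bases, the associativity constraint of $X\otimes X\otimes X$ is the identity on the $\one$-component, and on the $X$-component it is
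$$F=\begin{pmatrix}a&1\\a&-a\end{pmatrix},\qquad a^2+a=1.$$
A braiding is given by the scalars $\lambda,\mu$ by which it acts on the summands $\one,X$ of $X\otimes X$. With $R=\diag(\lambda,\mu)$, the hexagon axiom gives $RFR=F\diag(1,\mu)F$. The second column says that $\lambda\mu=a(1-\mu)$ and $\mu+\mu^{-1}=-a$. So $\mu$ is a primitive tenth root of unity, and it determines $a$ and $\lambda$. One braided example is the integer spin part of affine $\mathfrak{sl}_2$ at level $3$, and its Galois conjugates realize all four values of $\mu$. Finally, $\mu$ is an invariant of the braided category, and $\mu^2\neq1$.
\end{proof}

\subsection{Three equivariantizations}
Let $A=\BF_{s+1}$ with $s=2$ or $3$. Give the category $\Ve_A$ of $A$-graded vector spaces the trivial associativity constraint and the braiding defined by the bicharacter
$$b(x,y)=\omega^{xy}\quad(s=2),\qquad b(x,y)=(-1)^{\mathrm{tr}(\zeta xy^2)}\quad(s=3).$$
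Here $\omega$ is either primitive cube root of unity, $\zeta$ is a fixed element of $\BF_4\setminus\BF_2$, and $\mathrm{tr}:\BF_4\to\BF_2$ is the trace. For $x\neq0$, the value $\theta=q(x)=b(x,x)$ is $\omega$ or $-1$, respectively. So these are the three categories in Proposition \ref{key}(ii) and (iii).

Multiplication by $A^\times$ preserves $b$, so $A^\times$ acts strictly on the braided category $\Ve_A$. The simple equivariant objects are the $s$ characters of $A^\times$, placed in degree $0$, and $X=\bigoplus_{x\neq0}x$. Hence the equivariantization is near-group with rule $(\BZ/s\BZ,s-1)$. If $x$, $y$ and $x+y$ are non-zero, the double braiding on $x\otimes y$ is
$$q(x+y)q(x)^{-1}q(y)^{-1}=\theta^{-1}\neq1.$$
Thus $c_{X,X}^2$ acts by $\theta^{-1}$ on the $X$-isotypic part of $X\otimes X$. The three equivariantizations are therefore non-symmetric and pairwise inequivalent.

\subsection{Proof of Theorem \ref{main}}
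We have exhibited seven categories, and must show that $\C=\D^H$ of section 3 is one of them. By Lemma \ref{free}, $|H|=s$. In case (i) of Proposition \ref{key} the group $H$ is trivial, so $\C=\D$ and Lemma \ref{yl} applies.

In cases (ii) and (iii), identify $\D$ with the corresponding category $\Ve_A$ of section 4.2. By Lemma \ref{free}, $H$ embeds in $\Aut(A)$, which is $\BZ/2\BZ$ or $S_3$. Its image is the only subgroup of order $s$, namely $A^\times$. So $H=A^\times$ has two actions on $\D$ which agree on $A$: the given one $(T,\gamma)$, and the strict one $(T',\gamma')$.

By the Joyal-Street theorem there are tensor isomorphisms $\eta_h:T_h\to T'_h$. Their failure to intertwine $\gamma$ and $\gamma'$ is a $2$-cocycle on $H$ with values in the group $\Hom(A,\BC^\times)$ of tensor automorphisms of the identity functor. This group has order $s+1$, prime to $|H|=s$, so the cocycle is a coboundary. After correcting the $\eta_h$ by a $1$-cochain, they form an isomorphism of actions. Hence $\C$ is braided equivalent to one of the three categories of section 4.2. \hfill$\square$

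\end{document}
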